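\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}

\title{The local lifting problem over a fixed ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$ and $R$ a discrete valuation ring, finite over $W(k)$, of ramification index $e$. We prove that if a finite group of automorphisms of $k[[z]]$ lifts to $R[[Z]]$, then its wild inertia group $P$ and its first ramification break $m$ satisfy $e\geq\varphi(|P|)\frac{m}{m+1}$, and that this inequality is sharp. Thus only finitely many wild inertia groups occur on smooth $R$-curves, whatever the genus. We also prove a bound of Minkowski type in any number of variables. In the other direction, we determine all the actions which lift over $W(k)$, and the rings over which a given action of $(\Z/2\Z)^2$ lifts. We show that a single ring suffices for all liftable actions of $(\Z/2\Z)^3$.
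\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $R$ is a discrete valuation ring, finite over $W(k)$. We write $\pi$ for a uniformizer of $R$, $K$ for its fraction field and $e$ for its absolute ramification index. The letter $\varphi$ denotes Euler's function.

A \emph{local action} is a faithful action of a finite group $G$ on $k[[z]]$ by $k$-automorphisms. We put $k[[t]]=k[[z]]^G$ and call $P$ the Sylow $p$-subgroup of $G$. If $P\neq1$, the \emph{first break} $m\geq1$ is defined by
$$m+1=\min_{\sigma\in P\setminus\{1\}}\ord_z(\sigma z-z).$$
The action \emph{lifts over} a complete noetherian local ring $A$ with residue field $k$ if it is the reduction of an action of $G$ on $A[[Z]]$ by $A$-automorphisms.

The local lifting problem asks whether an action lifts over some $R$. For $p=2$, Pagot \cite{Pag} proves that all actions of $(\Z/2\Z)^2$ do, and that an action of $(\Z/2\Z)^3$ does exactly when $4\mid m+1$. His rings grow with the conductors of the action. We ask instead what can be lifted when $R$ is fixed. Our main result is an obstruction which applies to every group.

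\begin{theorem}\label{main}
\begin{enumerate}[a.]
\item If a local action with $P\neq1$ lifts over $(A,\m)$, then $p\in\m^{\lceil\varphi(|P|)m/(m+1)\rceil}$. In particular, if it lifts over $R$, then
$$e\;\geq\;\varphi(|P|)\,\frac{m}{m+1},\eqno(*)$$
and so $|P|\leq 2pe/(p-1)$.
\item Let $p^n>2$ and $e=\varphi(p^n)-1$. Then some local action of $(\Z/p\Z)^n$ lifts over $R$ and gives equality in $(*)$.
\end{enumerate}
\end{theorem}

Every finite $p$-group acts faithfully on $k[[z]]$, so this finiteness is special to mixed characteristic. It is not special to curves. For an integer $c\geq1$, let $\nu_p(c)$ be the largest power $\nu$ of $p$ (possibly $1$) such that $\varphi(\nu)\leq c$. Note that $\nu_p(c)\leq2c$.

\begin{theorem}\label{dim}
Let $G$ be a finite subgroup of $\Aut_RR[[Z_1,\dots,Z_d]]$.
\begin{enumerate}[a.]
\item If $G$ acts trivially modulo $\pi$, then $|G|\leq\nu_p(e)^d$.
\item If $G$ is a $p$-group, then $|G|\leq\nu_p(2de)^d\leq(4de)^d$.
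\end{enumerate}
\end{theorem}

The first bound is attained by the diagonal group $\mu_{p^n}^d$ over $W(k)[\zeta_{p^n}]$. Products of the examples of Theorem \ref{main}.b show that the growth $e^d$ is also correct for groups acting faithfully modulo $\pi$.

We then return to the groups of \cite{Pag}.

\begin{theorem}\label{two}
Let $p=2$.
\begin{enumerate}[a.]
\item A local action of $(\Z/2\Z)^2$ lifts over $R$ if and only if $(*)$ holds, that is, if and only if $e\geq2$ or $m=1$.
\item Let $e\geq309$. The local actions of $(\Z/2\Z)^3$ with $4\mid m+1$ all lift over $R$ if and only if $3\mid e$.
\item Let $n\geq2$. Some local action of $(\Z/2\Z)^n$ lifts over $R$ if and only if $e\geq2^{n-1}-1$. If $2^n\mid m+1$, some local action of $(\Z/2\Z)^n$ with first break $m$ lifts over $R$ if and only if $(*)$ holds.
\end{enumerate}
\end{theorem}

Over the Witt vectors the answer is complete for all groups.

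\begin{theorem}\label{witt}
For a local action, the following are equivalent:
\begin{enumerate}[i.]
\item it lifts over $W(k)$;
\item it lifts over $W(k)/p^2$;
\item either $|P|\leq2$, or $m=1$ and $P$ is $\Z/3\Z$ or $(\Z/2\Z)^2$.
\end{enumerate}
\end{theorem}

\section{The base ring in the (local) lifting problem}

A smooth projective $k$-curve with a faithful action of a finite group lifts over $R$ if and only if the local actions of its inertia groups do (\cite{GM1}, \cite{BM}, \cite[Theorem 3.1]{Ob}). Our results on local actions are therefore results on curves. For instance, by Theorem \ref{witt}, a curve with group action which lifts over $W(k)/p^2$ lifts over $W(k)$.

When $R$ is allowed to vary, much is known. Cyclic actions lift (\cite{OW}, \cite{Pop}), and the recent preprints \cite{KR} and \cite{SO} treat dihedral and metacyclic groups. The obstructions of \cite{Ber}, \cite{BW} and \cite{CGH} are insensitive to the choice of $R$. Concerning the ring itself, the closest earlier results we know are the following.

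\begin{enumerate}[$\bullet$]
\item For $n\leq2$, actions of $\Z/p^n\Z$ lift over $W(k)[\zeta_{p^n}]$ (\cite{OSS}, \cite{GM1}), and this ring is the expected one for all $n$. By $(*)$, no less ramified ring can work once $m\geq\varphi(p^n)$.
\item Bertin and M\'ezard \cite{BM} compute the versal ring for $G=\Z/p\Z$ and $m=1$. Cornelissen and M\'ezard \cite{CM} treat the weakly ramified actions, those whose only wild break is $1$. For odd $p$, Garnek \cite{Gar} shows that a lift over $W(k)/p^2$ forces weak ramification. So the new case of Theorem \ref{witt} is essentially $p=2$.
\item For $e<p-1$, Theorem \ref{dim}.a says that $G=1$, which is the classical lemma of Minkowski and Serre. Over a \emph{finite} residue field, Bell, Ghioca and Tucker \cite{BGT} bound finite groups of automorphisms by counting jets. Their bound grows with the size of the residue field, so it gives nothing here.
\end{enumerate}

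The covers used for Theorem \ref{main}.b are of the kind constructed by Matignon \cite{Mat}; what we add is their descent to the smallest ring. The proof of Theorem \ref{two} borrows the use of square roots of branch points from \cite{Mat} and \cite{Pag}, and the use of Moore determinants from \cite{MPT}. It does not use the lifting theorems of \cite{Pag}. The proof of Theorem \ref{dim} relies on the method of Tate \cite{Ta} and Ax \cite{Ax} for approximating an almost invariant element by an invariant one.

\section{Tools for the proofs}

A bar denotes reduction modulo the maximal ideal of the base ring. To recognize good reduction we use the criterion of the different \cite[I.3.4]{GM1}, in the following form.

\begin{lemma}\label{diff}
Let $\mathcal L$ be a Galois extension of $\Frac R[[T]]$ with group $G=(\Z/p\Z)^n$. Assume that $\pi$ is unramified and inert in $\mathcal L$, with residue extension $k((z))/k((t))$. Let $B$ be the number of geometric branch points in the open disk $|T|<1$. If $\varphi(p^n)B$ is at most the sum of the conductors of the nontrivial characters of the residue extension, then the integral closure of $R[[T]]$ in $\mathcal L$ is a ring $R[[Z]]$, and it lifts the action of $G$ on $k[[z]]$.
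\end{lemma}

The two quantities compared here are the degrees of the generic and special differents. The first is never smaller than the second, and equality is the criterion.

Now let $(A,\m)$ be a complete noetherian local ring with residue field $k$. Since $A[[X]]$ is flat over $A$, a series with nonzero reduction is not a zero divisor. Given positive integers $a,b$, define the \emph{weight of type $(a,b)$} on $A[[X]]$ by
$$\wt\Big(\sum c_iX^i\Big)=\inf_i\,(a\ord_\m c_i+bi),\qquad\ord_\m c=\sup\{j:\ c\in\m^j\}.$$
We have $\wt(fg)\geq\wt f+\wt g$.

\begin{lemma}\label{orderp}
Let $\sigma$ be an $A$-automorphism of $A[[X]]$, nontrivial modulo $\m$, with $\sigma^p=1$. If $\wt(\sigma X-X)\geq b+\delta$ with $\delta>0$, then $a\ord_\m p\geq(p-1)\delta$.
\end{lemma}

\begin{proof}
Put $F=\sigma X-X$, and let $f^{[j]}$ be the $j$-th Hasse derivative of $f$. Taylor's formula reads
$$\sigma f-f=F\,\partial f,\qquad\partial f=\sum_{j\geq1}F^{j-1}f^{[j]}.$$
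As $\wt f^{[j]}\geq\wt f-jb$, we have $\wt\partial f\geq\wt f-b$. The operator $\Theta f=\partial(Ff)$ therefore raises weights by at least $\delta$. Moreover $(\sigma-1)^jX=F\,\Theta^{j-1}(1)$. Expand $\sigma^p=(1+(\sigma-1))^p$, apply it to $X$ and cancel $F$. This gives
$$\sum_{j=1}^{p-1}\binom pj\Theta^{j-1}(1)=-\Theta^{p-1}(1).$$
The left side is $p$ times a unit, and the right side has weight at least $(p-1)\delta$.
\end{proof}

\section{The case of an arbitrary group}

\subsection{Proof of Theorem \ref{main}.a}

The idea is to apply Lemma \ref{orderp} to a quotient of order $p$ of $P$, rather than to a subgroup. Passing to this quotient multiplies the weight of the displacement by $|P|/p$.

Let $H$ be a normal subgroup of index $p$ in $P$. Put $h=|H|$ and
$$U=\prod_{\tau\in H}\tau Z=\Phi(Z).$$
By Weierstrass division, $A[[Z]]$ is free over $A[[U]]$ with basis $1,Z,\dots,Z^{h-1}$. Suppose that $f=\sum c_iZ^i$, with $c_i\in A[[U]]$, is fixed by $H$. The polynomial $\sum c_iX^i-f$ has degree less than $h$ and vanishes at the $h$ points $\tau Z$. Their differences are not zero divisors, so the polynomial is zero. Hence $A[[Z]]^H=A[[U]]$, and likewise over $k$.

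An element $\sigma\in P\setminus H$ thus induces an automorphism of order $p$ of $A[[U]]$, which is nontrivial modulo $\m$. The series $\Phi(X)-\Phi(Z)$ vanishes at each $X=\tau Z$, so it is divisible by $\prod_{\tau\in H}(X-\tau Z)$. Setting $X=\sigma Z$, we find that
\begin{equation}\label{divides}
\prod_{\tau\in H}(\sigma Z-\tau Z)\quad\text{divides}\quad\sigma U-U\quad\text{in }A[[Z]].
\end{equation}

Give $A[[Z]]$ the weight of type $(m+1,1)$. For $g\in P$ we have $gZ-Z\in(\m,Z^{m+1})$, so $\wt(gZ-Z)\geq m+1$. By (\ref{divides}),
$$\wt(\sigma U-U)\geq h(m+1).$$
Also $\wt(U-Z^h)>h$. Consequently $\sum c_iU^i$ and $\sum c_iZ^{hi}$ have the same weight, for any $c_i\in A$. In other words, the weight induced on $A[[U]]$ is the one of type $(m+1,h)$. Lemma \ref{orderp} applies with $\delta=hm$ and yields
$$(m+1)\ord_\m p\;\geq\;(p-1)hm=\varphi(|P|)\,m.\eqno\square$$

\subsection{Construction of extremal covers for odd $p$}

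We prove Theorem \ref{main}.b for odd $p$. The case $p=2$ is in Section \ref{onebreak}.

Put $m=e=\varphi(p^n)-1$, which is prime to $p(p-1)$. Let $\zeta$ be a primitive $p$-th root of unity and $\lambda=\zeta-1$. The field $K'=K(\zeta)$ has degree $p-1$ over $K$. Its ring of integers is $R'=R[\eta]$ with $\eta^{p-1}=\pi$, and $\lambda/\eta^m$ is a unit.

Let $V=\F_{p^n}$, and let $[v]$ be the Teichm\"uller lift of $v\in V$. For $a\in V^*$, let $n_a(v)\in\{0,\dots,p-1\}$ represent $\Tr_{V/\F_p}(av)$, and put
$$D_a(s)=\prod_{v\in V}(1-\eta[v]s)^{n_a(v)}.$$
Then $sD_a'/D_a=-\sum_{j\geq1}\eta^js^j\sum_vn_a(v)[v]^j$. Modulo $p$, the inner sum equals $\sum_{i<n}a^{p^i}\sum_vv^{j+p^i}$. This is $0$ for $j<m$ and $-a^{p^{n-1}}$ for $j=m$. Since $\eta^{m+1}$ divides $p$, we can write
$$D_a(s)=E(s^p)+\eta^mh(s),\qquad\bar E=1,\quad\bar h=a^{p^{n-1}}s^m/m,$$
where no exponent in $h$ is divisible by $p$.

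Let $T=s^{-p}$, and let $\Sigma_i$ be the elementary symmetric functions of the $h(\zeta^js)$, $0\leq j<p$. The norm of $D_a$ is
$$F_a=\prod_{v}\Big(1-\frac{\eta^p[v]^p}{T}\Big)^{n_a(v)}=E^p+\sum_{i=1}^p\eta^{im}E^{p-i}\Sigma_i.$$
Here $\Sigma_1=0$. For $1<i<p$, $\Sigma_i$ is a sum of traces, so it is divisible by $p$. Finally $\bar\Sigma_p=\bar h^p$. Hence $F_a/E^p=1+\lambda^pH_a$ with $\bar H_a=cat^{-m}$, where $c\in k^*$ does not depend on $a$. The equation $Y^p=F_a$ therefore reduces to $w^p-w=cat^{-m}$.

The class of $F_a$ modulo $p$-th powers is additive in $a$. We obtain a $(\Z/p\Z)^n$-extension $\mathcal L$ of $\Frac R'[[T]]$ in which $\eta$ is unramified and inert, and all residual conductors are $m+1=\varphi(p^n)$. As $p$ divides $\sum_vn_a(v)$, the point $T=0$ is not a branch point. So $B=p^n-1$, and Lemma \ref{diff} gives a lift $R'[[Z]]$.

It remains to descend to $R$. Let $\gamma\in\Gamma=\mathrm{Gal}(K'/K)$ send $\zeta$ to $\zeta^b$. Then $\gamma\lambda/\lambda$ reduces to $b$. Since $m\equiv-1\bmod(p-1)$, we get $\gamma\eta=[b]^{-1}\eta$. Thus $\gamma F_a=F_{ab}$, which is $F_a^b$ up to a $p$-th power. By Kummer theory, $\mathcal L$ is Galois over $\Frac R[[T]]$, and $\Gamma$ acts trivially on $G$. The Galois group is $G\times\Gamma$, because the two orders are coprime.

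The group $\Gamma$ acts on $k[[z]]$ over $k[[t]]$, so through $G$, so trivially. Replace $Z$ by its average under $\Gamma$. Then $R'[[Z]]^\Gamma=R[[Z]]$ is the required lift. \hfill$\square$

\section{The case $G=(\Z/2\Z)^n$}

\subsection{Aim}

In this section and the next, $p=2$. A local action of $G=(\Z/2\Z)^n$ is given by Artin--Schreier equations
$$w^2+w=f_\chi=\sum_{j\geq1}c_{\chi,j}\,t^{1-2j},\qquad\chi\in\mathrm{Hom}(G,\F_2),$$
where the sums are finite and $\chi\mapsto f_\chi$ is additive and injective. We encode it by
$$\psi_\chi=\sum_jc_{\chi,j}^{1/4}\,y^{-j},$$
which is also additive in $\chi$. For $\chi\neq0$, the conductor $M_\chi$ is twice the order of the pole of $\psi_\chi$. The smallest conductor is $m+1$.

We want to reduce lifting over $R$ to a computation in $\Lambda=k[[\pi,y]]$, a ring of characteristic $2$. A prime denotes $\partial/\partial y$, and an element is \emph{even} if its derivative is zero. Every derivative is even.

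\subsection{Construction of the cover}

\begin{Prop}\label{transfer}
For $g\in G\setminus\{0\}$ let $Q_g\in\Lambda$, and put $D_\chi=\prod_{\chi(g)=1}Q_g$. Assume that for every $\chi\neq0$ there is a unit $u_\chi\in\Lambda$ with
$$D_\chi'=\pi^eu_\chi,\qquad\bar u_\chi=\bar D_\chi\psi_\chi^2.$$
Then the action lifts over every ring $R$ of ramification index $e$.
\end{Prop}

\begin{proof}
Write $\bar Q_g=y^{\ell_g}\varepsilon_g$ with $\varepsilon_g\in k[[y]]^*$. Then $\sum_{\chi(g)=1}\ell_g=M_\chi$, and $\prod_{\chi(g)=1}\varepsilon_g=\bar D_\chi/y^{M_\chi}$ is even. Dividing $Q_g$ by $\varepsilon_g$ therefore preserves the hypotheses. So we may assume that $Q_g=y^{\ell_g}+\pi b_g$ with $b_g\in\Lambda$.

Choose the uniformizer of $R$ so that $\pi^e\equiv2\bmod2\pi$, and identify $R[[y]]/2$ with $\Lambda/\pi^e$. Lift the class of $b_g$ to $\tilde b_g\in R[[y]]$, and put $\tilde Q_g=y^{\ell_g}+\pi\tilde b_g$. We have
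$$D_\chi=y^{M_\chi}+\pi\Phi,\qquad\prod_{\chi(g)=1}\tilde Q_g=y^{M_\chi}+\pi\tilde\Phi.$$
Here $\Phi$ and $\tilde\Phi$ are the values of one polynomial with integer coefficients at $(\pi,y,(b_g))$ and $(\pi,y,(\tilde b_g))$. They thus agree in $R[[y]]/2$. The terms of odd degree in $\Phi$ add up to $y\Phi'=\pi^{e-1}yu_\chi$. It follows that
$$\prod_{\chi(g)=1}\tilde Q_g=E_\chi(y^2)+2y\,O_\chi(y^2),\qquad\bar E_\chi(y^2)=\bar D_\chi,\quad\bar O_\chi(y^2)=\bar u_\chi.$$

Now take norms to $R[[T]]$, where $T=y^2$. The series $P_g(T)=\tilde Q_g(y)\tilde Q_g(-y)$ reduces to $t^{\ell_g}$, and
$$F_\chi:=\prod_{\chi(g)=1}P_g=E_\chi^2-4T\,O_\chi^2.$$
The class of $F_\chi$ modulo squares is additive in $\chi$. The substitution $Y=E_\chi(1+2w)$ turns $Y^2=F_\chi$ into $w^2+w=-T(O_\chi/E_\chi)^2$. This reduces to $w^2+w=f_\chi$.

So the $\sqrt{F_\chi}$ generate a $G$-extension, unramified and inert at $\pi$, with the required residue extension. Its branch points are zeros of the $P_g$, whence
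$$2^{n-1}B\leq2^{n-1}\sum_g\ell_g=\sum_{\chi\neq0}M_\chi.$$
We conclude by Lemma \ref{diff}.
\end{proof}

\subsection{End of the proof of Theorem \ref{two}.a}

Necessity is Theorem \ref{main}.a. Conversely, choose a basis $\chi_1,\chi_2$ of characters with $M_{\chi_1}=m+1=2\ell$, and let $g_1,g_2$ be the dual basis. Put
$$r=(\psi_{\chi_1}/\psi_{\chi_2})^2,\qquad u=(1+r)(y^\ell\psi_{\chi_1})^2.$$
Both are even elements of $k[[y]]$, and $u$ is a unit because $M_{\chi_1}$ is minimal. Take
$$Q_{g_1}=x,\qquad Q_{g_2}=xr+\xi u,\qquad Q_{g_1+g_2}=Q_{g_1}+Q_{g_2},$$
where
$$(x,\xi)=\begin{cases}(y,\ \pi^e)&\text{if }\ell=1,\\(y^\ell+\pi y,\ \pi^{e-1})&\text{if $\ell$ is even and }e\geq2,\\(y^\ell+\pi,\ \pi^{e-1}y)&\text{if $\ell>1$ is odd and }e\geq2.\end{cases}$$
The three products $D_\chi$ differ by squares. Their common derivative is $u\,(x\xi)'=\pi^eu$. Since $\bar x=y^\ell$ and $\bar\xi=0$, we have $\bar D_\chi\psi_\chi^2=u$ for all three characters. Proposition \ref{transfer} applies. \hfill$\square$

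\subsection{End of the proof of Theorems \ref{two}.c and \ref{main}.b}\label{onebreak}

Put $N=2^{n-1}$. A liftable action has $m+1=\ell N$ for some integer $\ell$, by \cite{Ber}. Then $(*)$ reads $e\geq N-1/\ell$, which gives both necessary conditions.

Conversely, take $G=\F_{2^n}$, with characters $\chi_a(v)=\Tr(av)$, and $Q_v=x+\pi v$. For $a\neq0$,
$$D_{\chi_a}=a^{-N}\Big(\pi^N+\sum_{i<n}(ax)^{2^i}\pi^{N-2^i}\Big),\qquad D_{\chi_a}'=a^N\pi^{N-1}x',$$
where we used $a=a^{2N}$. If $e=N-1$, take $\ell=1$ and $x=y$. If $e\geq N$, take any even $\ell>0$ and $x=y^\ell+\pi^{e-N+1}y$. Proposition \ref{transfer} lifts the action defined by $\psi_{\chi_a}^2=a^Ny^{-\ell N}$, whose only break is $\ell N-1$. For $\ell=1$ we have equality in $(*)$. \hfill$\square$

\section{The case $G=(\Z/2\Z)^3$}

Assume that $4\mid m+1$. Choose a basis $\chi_1,\chi_2,\chi_3$ with conductors $M_1\leq M_2\leq M_3$, such that $M_\chi=M_i$ whenever $\chi_i$ is the last basis vector occurring in $\chi$. Thus $M_1=m+1$.

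We look for an additive map $g\mapsto Q_g$. We identify it with the vector $Q=(Q_1,Q_2,Q_3)$ of its values on the dual basis, and take powers of vectors coordinatewise. Put $J(Q)=Q_1Q_2(Q_1+Q_2)$. Then
$$D_{\chi_3}=Q_3^4+(Q_1^2+Q_1Q_2+Q_2^2)Q_3^2+J(Q)Q_3,$$
and its derivative is
\begin{equation}\label{kappa}
\kappa(Q):=(J(Q)Q_3)'+(Q_1Q_2)'Q_3^2=\det(Q',Q,Q^2).
\end{equation}
The determinant is invariant under $GL_3(\F_2)$, so $D_\chi'=\kappa(Q)$ for all $\chi\neq0$. There is thus a single equation to solve.

\subsection{Separating the branch points}

Put $a_2=(M_2-M_1)/2$ and $a_3=(M_3-M_2)/2$. Write $M_1/4=a_0+a_1$, with $a_0\in\{0,1\}$ and $a_1$ positive and prime to $3$. Choose distinct $c_0,\dots,c_3\in k^*$, and put
$$\xi_i=y^{a_i}+\pi^3(c_i+y)\ \text{ if }a_i>0,\qquad\xi_i=1\ \text{ if }a_i=0,\qquad x=\xi_0\xi_1.$$
If $0<a_i\leq a_j$ and $i\neq j$, then $\xi_j+y^{a_j-a_i}\xi_i$ is $\pi^3$ times a unit. If $a_i>0$, the same is true of $\xi_i'$ or of $\xi_i+y\xi_i'$, according to the parity of $a_i$. Hence
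\begin{equation}\label{coprime}
\pi^3\in(\xi_i,\xi_j)\quad(i\neq j),\qquad\pi^3\in(\xi_i,\xi_i').
\end{equation}
In particular, in the factorial ring $\Lambda$, the $\xi_i$ are pairwise coprime and $x$ is prime to $x'$.

Write $\psi_{\chi_i}=w_iy^{-M_i/2}$ with $w_i\in k[[y]]^*$. Define $N_\chi$ additively by
$$N_{\chi_1}=\xi_2\xi_3w_1,\qquad N_{\chi_2}=\xi_3w_2,\qquad N_{\chi_3}=w_3.$$
Then $\bar N_\chi=y^{M_3/2}\psi_\chi$. By the choice of basis, $N_\chi$ is a unit times $\xi_2\xi_3$, $\xi_3$ or $1$, according as the last vector occurring in $\chi$ is $\chi_1$, $\chi_2$ or $\chi_3$. So $\prod_{\chi\neq0}N_\chi=\xi_2\xi_3^3w$ for a unit $w$. Put $u=w^2$, and for $g\neq0$ put
$$q_g=\xi_3^{-1}\prod_{\chi\neq0,\ \chi(g)=0}N_\chi=\xi_3^{-1}\det(g,N,N^2),\qquad N=(N_{\chi_1},N_{\chi_2},N_{\chi_3}).$$
This is additive in $g$. Up to a unit, $q_g$ is $1$ if $\chi_1(g)=1$, is $\xi_2$ if $\chi_1(g)=0$ and $\chi_2(g)=1$, and is $\xi_2\xi_3^2$ for the remaining $g$. Thus, up to units,
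$$J(q)=\xi_2,\qquad\Delta:=\det(q,q^2,q^4)=\prod_{g\neq0}q_g=\xi_2^3\xi_3^2.$$

For a nonzero $\chi'\neq\chi$, exactly two elements $g$ satisfy $\chi(g)=1$ and $\chi'(g)=0$. Therefore
\begin{equation}\label{square}
\prod_{\chi(g)=1}xq_g=\Big(\frac{x^2\xi_2\xi_3w}{N_\chi}\Big)^2,\quad\text{with reduction}\quad\frac{\bar u}{\psi_\chi^2}.
\end{equation}
So $xq$ has the reduction required in Proposition \ref{transfer}. However, (\ref{square}) also gives $x^4\kappa(q)=\kappa(xq)=0$, and we must perturb $xq$.

\subsection{Two lemmas}

The point of the next two lemmas is that the exponents of $\pi$ do not depend on the conductors.

\begin{lemma}\label{cube}
There exists $\beta\in\Lambda$ with $\beta^3x'\Delta\equiv\pi^{36}u\bmod x$.
\end{lemma}

\begin{proof}
Let $i\in\{0,1\}$ with $a_i>0$, and compute modulo $\xi_i$. Then $\pi^3$ is a unit times $y^{a_i}$. Each of $\xi_i'$ and $\xi_j$ ($j\neq i$) is a unit times a power of $y$ with exponent at most $a_i$. So $x'\Delta$ is a unit times $y^r$, with $r\leq7a_i$.

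As $3\nmid a_i$, some $s\in\{7,8,9\}$ makes $sa_i-r$ divisible by $3$. Units of $\Lambda$ are cubes, so a suitable unit multiple $\beta_i$ of $\pi^{9-s}y^{(sa_i-r)/3}$ satisfies $\beta_i^3x'\Delta\equiv\pi^{27}u\bmod\xi_i$. By (\ref{coprime}) we can choose $\beta\equiv\pi^3\beta_i\bmod\xi_i$ for each such $i$. The desired congruence then holds modulo $\xi_0$ and modulo $\xi_1$, hence modulo $x$.
\end{proof}

\begin{lemma}\label{linear}
If $E\in x\Lambda$ is even, then $E=(x^3J(q)\alpha)'$ for some $\alpha\in\pi^{-27}\Lambda$.
\end{lemma}

\begin{proof}
Differentiating $E=x\cdot(E/x)$ shows that $x$ divides $x'E/x$. So $E=x^2E_1$ with $E_1\in\Lambda$ even.

Put $X=\xi_0\xi_1\xi_2$. By (\ref{coprime}), $\pi^9\in(\xi_i,X')$ for $i=0,1,2$, so $\pi^{27}\in(X,X')$. This ideal is generated by the even elements $(yX)'$ and $X'$. Keeping only the terms of even degree in $y$, we get $\pi^{27}=b(yX)'+cX'$ with $b,c$ even. Then
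$$\pi^{27}E=\big(x^2X(by+c)E_1\big)',$$
and $x^2X$ is a unit times $x^3J(q)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{two}.b}

Suppose that $3\mid e$, so that $e=3j+36$ with $j\geq91$. Put $\eta=\pi^j$ and
$$\hat Q=xq+\eta\beta q^2.$$
Then $\hat Q^2=x^2q^2+\eta^2\beta^2q^4$ and $\hat Q'=x'q+xq'+\eta\beta'q^2$. We have $\det(\hat Q',\hat Q,q^2)=x^2\kappa(q)=0$, so
$$\kappa(\hat Q)=\eta^2\beta^2\det(\hat Q',\hat Q,q^4)\equiv\eta^3\beta^3x'\Delta\equiv\pi^eu\pmod{\eta^2x},$$
by Lemma \ref{cube}. The difference $\kappa(\hat Q)-\pi^eu$ is even. Lemma \ref{linear} therefore gives $\delta\in\eta^2\pi^{-27}\Lambda$ with
$$\kappa(\hat Q)+(x^3J(q)\delta)'=\pi^eu.$$

Take $Q=\hat Q+(0,0,\delta)$. By (\ref{kappa}),
$$\kappa(Q)=\kappa(\hat Q)+(J(\hat Q)\delta)'+(\hat Q_1\hat Q_2)'\delta^2.$$
Moreover $J(\hat Q)=\hat Q_1\hat Q_2^2+\hat Q_2\hat Q_1^2\equiv x^3J(q)\bmod\eta^2$. Hence
$$\kappa(Q)\equiv\pi^eu\pmod{\pi^{4j-54}},$$
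and $4j-54>e$. Since $Q\equiv xq\bmod\pi$, Proposition \ref{transfer} applies, by (\ref{square}).

Conversely, suppose that an action with all conductors equal to $4$ lifts over $R$. Each $g\neq0$ has four fixed points in the open disk. Stabilizers are cyclic in characteristic $0$, so these points form a single $G$-orbit. Its image $x_g$ is thus rational over $K$. Let $v_{gh}\in\Z$ be the $\pi$-adic valuation of $x_g-x_h$. The metric relation of \cite[Proposition 1.1]{GM2}, which is formula $(**)$ of \cite{Pag}, applied to the double cover attached to $\chi$, says that
$$\sum_{h\neq g,\ \chi(h)=1}v_{gh}=2e\qquad\text{whenever }\chi(g)=1.$$
Adding the two relations with $\chi(g)=\chi(h)=1$ gives $2v_{gh}+\sum_{l\notin\langle g,h\rangle}v_{gl}=4e$. So $v_{gh}=v_{g,g+h}$, and $v_{gh}$ depends only on the line $\{g,h,g+h\}$ of the Fano plane. The values on the three lines through a point add up to $2e$. Summing over the seven points counts each line three times, so $3\mid14e$. \hfill$\square$

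\section{The case $R=W(k)$}

We prove Theorem \ref{witt}. Clearly i implies ii.

Assume ii, with $P\neq1$. Theorem \ref{main}.a gives $\varphi(|P|)m\leq m+1$. So either $|P|=2$, or $m=1$ and $|P|\in\{3,4\}$. We must exclude a cyclic group $\langle\sigma\rangle$ of order $4$. With the notation of the proof of Lemma \ref{orderp},
$$\sigma^2Z-Z=F\cdot(2+\partial F),\qquad F=\sigma Z-Z.$$
Here $\ord_z\bar F=2$, and a direct expansion gives $\ord_z(\sigma^2z-z)\geq4$. Both factors therefore lie in $(2,Z^2)$. Apply Lemma \ref{orderp} to $\sigma^2$, with $(a,b)=(2,1)$ and $\delta=3$. We get $2\in\m^2$, which is false in $W(k)/4$. This proves iii.

Assume iii, and write $G=P\rtimes C$ with $C$ cyclic. If $P=1$, the action is linearizable and lifts.

If $|P|=2$, then $G=P\times C$. In suitable coordinates the extension is given by $s^{|C|}=t$ and $w^2+w=s^{-m}$, with $|C|$ dividing $m$. By Lemma \ref{diff}, the equation $Y^2=1+4S^{-m}$ lifts the action of $P$, and $C$ acts on $S$ by roots of unity.

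In the remaining cases $m=1$, so $|C|$ divides $[G_1:G_2]-1$, where the $G_i$ are the ramification groups \cite[IV, \S2]{Se}. The case $G=(\Z/2\Z)^2$ is Theorem \ref{two}.a. Otherwise $G_2=1$, and $G$ is $\Z/3\Z$, $S_3$ or $A_4$. Put $\nu=|P|$, and write $k((z))^P=k((s))$ with $C$ acting linearly on $s$. The Artin--Schreier classes are the $c/s$, with $c$ in an $\F_\nu$-line. After rescaling $s$, the extension is $w^\nu-w=1/s$. Thus $G$ acts as a subgroup of the stabilizer of a point in $PGL_2(\F_\nu)$, and it suffices to lift this stabilizer to $PGL_2(W(k))$. For $\nu=3$, take the homographies permuting $0,1,\infty$. For $\nu=4$, take those permuting $\infty$ and the three cube roots of unity. \hfill$\square$

\section{The case of several variables}

\subsection{Aim}

The quotient of a polydisk need not be smooth, so the proof of Theorem \ref{main} does not carry over. We pass to a monomial valuation, where the order of the group becomes an index of value groups.

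Let $\Omega$ be the completion of an algebraic closure of $K$, with $v(p)=1$. Let $r_1,\dots,r_d$ be positive real numbers such that $1,r_1,\dots,r_d$ are linearly independent over $\Q$. Put
$$L=\Big\{\sum_{\alpha\in\Z^d}a_\alpha Z^\alpha\ :\ a_\alpha\in\Omega,\ v(a_\alpha)+\langle\alpha,r\rangle\to\infty\Big\},$$
with $v(Z_i)=r_i$. Every nonzero element has a unique term of least valuation. So $L$ is a complete valued field, and $v(L^*)/\Q\simeq\Z^d$.

\subsection{The key estimate}

\begin{Prop}\label{key}
Let $G$ be a finite group of isometric $\Omega$-automorphisms of $L$. Assume that $v(\sigma Z_i/Z_i-1)\geq\delta$ for all $\sigma\in G$ and all $i$. If $\nu$ is a power of $p$ with $\nu\delta>\frac1{p-1}$, then $|G|\leq\nu^d$.
\end{Prop}

\begin{proof}
Put $L_0=L^G$. The proof has three steps.

\emph{i. The index $\iota=[v(L^*):v(L_0^*)]$ equals $|G|$.} We know that $\iota\leq|G|$. Choose $T_1,\dots,T_d\in L_0$ whose valuations form a basis of $v(L_0^*)/\Q$. The closure $L_1\subset L_0$ of $\Omega[T_1^{\pm1},\dots,T_d^{\pm1}]$ is a field of the same kind as $L$.

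For some $\varepsilon>0$, each $T_i$ is its leading term times a factor $1+\varepsilon_i$ with $v(\varepsilon_i)\geq\varepsilon$. The same then holds for every $T^\beta$. Let $S$ be a set of $\iota$ monomials in the $Z_i$ representing $v(L^*)/v(L_0^*)$. Up to such a factor, each monomial $Z^\alpha$ equals $cT^\beta s$ for some $c\in\Omega$, $\beta\in\Z^d$, $s\in S$. By successive approximation, $S$ spans $L$ over $L_1$. Thus
$$|G|\leq[L:L_1]\leq\iota\leq|G|.$$
This proves the claim, and also that $L_0=L_1$.

\emph{ii. If $f\in L^*$ and $v(\sigma f-f)>v(f)+\frac1{p-1}$ for all $\sigma\in G$, then $v(f)\in v(L_0^*)$.} Let $L_\infty$ be the completion of $L_0(T_1^{1/p^\infty},\dots,T_d^{1/p^\infty})$. It consists of the convergent series $\sum a_\alpha T^\alpha$ with $\alpha\in\Z[1/p]^d$, and it is a perfectoid field. For a finite extension $M$ of a perfectoid field, the trace maps the maximal ideal onto the maximal ideal; this is almost purity (\cite[\S6.6]{GR}, \cite[Proposition 5.23]{Sch}).

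We apply this to $M=LL_\infty$. There are elements $\theta\in M$ of trace $1$ with $v(\theta)>-\varepsilon$, for any $\varepsilon>0$. Put $f_1=\Tr_{M/L_\infty}(\theta f)$. Then
$$f_1-f=\sum_{\tau\in\mathrm{Gal}(M/L_\infty)}\tau(\theta)(\tau f-f),$$
so $v(f_1-f)>v(f)+\frac1{p-1}$ for a suitable $\theta$. Every isometric $L_0$-automorphism $\gamma$ of $L_\infty$ extends to $M$, and acts on $L$ through $G$. Therefore
\begin{equation}\label{tate}
v(\gamma f_1-f_1)>v(f)+\tfrac1{p-1}.
\end{equation}

Let $aT^\alpha$ be the leading term of $f_1$. It has valuation $v(f)$. Suppose that $\alpha\notin\Z^d$, and choose a character $\omega:\Z[1/p]^d/\Z^d\to\mu_{p^\infty}$ with $\omega(\alpha)=\zeta_p$. For the automorphism $\gamma T^\beta=\omega(\beta)T^\beta$, the series $\gamma f_1-f_1$ contains the term $(\zeta_p-1)aT^\alpha$. This contradicts (\ref{tate}). So $\alpha\in\Z^d$, as required.

\emph{iii. Conclusion.} For $v(x)>0$ we have $v((1+x)^p-1)\geq\min(pv(x),v(x)+1)$. Since $\nu\delta>\frac1{p-1}$, it follows that $f=Z_i^\nu$ satisfies the hypothesis of step ii. The group $v(L^*)/v(L_0^*)$ is thus generated by $d$ elements killed by $\nu$. By step i, $|G|\leq\nu^d$.
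\end{proof}

\subsection{End of the proof of Theorem \ref{dim}}

The ring $R[[Z_1,\dots,Z_d]]$ embeds in $L$. If $v(\sigma Z_i/Z_i-1)>0$ for all $\sigma$ and $i$, then substitution extends the action of $G$ to an isometric action on $L$. By definition, $\nu_p(c)/c>\frac1{p-1}$. So Proposition \ref{key} gives $|G|\leq\nu_p(c)^d$, provided that the $r_i$ can be chosen with $\delta$ arbitrarily close to $1/c$.

In case a, $\sigma Z_i-Z_i$ is divisible by $\pi$. We take the $r_i$ close to $0$, $\delta=1/e-\max r_i$ and $c=e$.

In case b, $G$ acts unipotently on the cotangent space of the special fiber. After a linear change of variables,
$$\sigma Z_i-Z_i\in(\pi,Z_{i+1},\dots,Z_d)+(Z_1,\dots,Z_d)^2\qquad(\sigma\in G).$$
Put $c=2de$. For $r_i=(d+i-1)/c$, each generator of this ideal has valuation at least $r_i+1/c$, because $v(\pi)=2r_1=r_d+1/c$. A small perturbation of the $r_i$ gives the required linear independence. \hfill$\square$

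\begin{corollary}
\begin{enumerate}[a.]
\item Every finite subgroup of $\Aut_RR[[Z_1,\dots,Z_d]]$ has an abelian subgroup whose index is bounded in terms of $p$, $d$ and $e$.
\item Let $\mathcal X$ be a smooth proper Deligne--Mumford stack over $\Z$, of relative dimension $d$, with trivial generic stabilizers. Then the order of the stabilizer of any geometric point divides $\prod_{\ell\text{ prime}}\nu_\ell(2d)^d$.
\end{enumerate}
\end{corollary}

\begin{proof}
a. The Sylow $p$-subgroups have bounded order, and the kernel of the map to $GL_d(k)$ is a $p$-group. By Brauer and Feit \cite{BF}, a finite subgroup of $GL_d(k)$ has an abelian subgroup of index bounded in terms of $p$, $d$ and the order of its Sylow $p$-subgroups. The prime-to-$p$ part of this abelian subgroup lifts, by the Schur--Zassenhaus theorem.

b. Let $S$ be an $\ell$-subgroup of a stabilizer. Consider the stack of points of $\mathcal X$ equipped with an embedding of $S$ in their automorphism group. It is proper over $\Z$. It is smooth over $\Z[1/\ell]$, because fixed loci of tame actions are smooth. Being nonempty, it therefore has a point over $\bar\F_\ell$. At this point $S$ acts faithfully on the completed local ring $W(\bar\F_\ell)[[Z_1,\dots,Z_d]]$, and Theorem \ref{dim}.b applies.
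\end{proof}

\section{Remaining questions}

Theorem \ref{main} is sharp for elementary abelian groups. We do not know whether every $p$-group $P$ acts faithfully on some $R[[Z]]$ with $e=O(|P|)$. In Theorem \ref{dim}.b, the example of linear groups suggests that $(4de)^d$ might be replaced by $(ce)^d$ with an absolute constant $c$.

We have not tried to optimize the number $309$. More important is the question raised by Theorem \ref{two}: for which groups $G$ does one ring suffice for all the liftable local actions of $G$? For $(\Z/2\Z)^n$ with $n\geq4$, we have only found the rings over which some action lifts.

\end{document}
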